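# Two-sided coherence for bicategorical and tricategorical universal properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Power's coherence theorem makes the finite limits of a bicategory strict, and its dual does the same for colimits. We determine when the two can be done at once. Choose any of nonempty finite products, inserters and equifiers, and any of their duals. These can be made strict together in every bicategory that has them weakly if and only if the choice does not include both inserters and coinserters. Simultaneous strictification also fails in basic examples. The algebras for an operad in $\mathbf{Cat}$ have a strict model with all of these limits and colimits exactly when the operad has no operations of arity at least two. In particular, monoidal categories have no such model. In dimension three, no $\mathbf{Gray}$-category triequivalent to $\mathbf{Bicat}$ has both powers and copowers by the arrow category.

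## 1. Introduction

### 1.1. Context and motivation

Universal properties in a bicategory hold up to equivalence, while those of enriched category theory hold up to isomorphism and are much easier to use. Flexible limits [4] connect the two notions. Power [18] proved that every bicategory with finite bilimits is biequivalent to a 2-category with finite flexible limits. Miranda [16, Theorem 5.1.7] gave the three-dimensional version, for tricategories and $\mathbf{Gray}$-categories. Each theorem has a dual for colimits.

The theorem and its dual produce different models, and the same split appears in examples. Monoidal categories and strong monoidal functors have strict products, inserters and equifiers, but their colimits are in general weak [5]. Flexible algebras and strict morphisms present the same bicategory, now with strict flexible colimits and weak limits [15]. Bicategories themselves are presented by the cofibrant 2-categories, which are closed under flexible colimits but not under products. The goal of this paper is to decide whether this split can be removed by a better choice of model.

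Earlier work treats related questions. Baues, Jibladze and Pirashvili [1] strictify products in abelian groupoid-enriched categories by cohomological methods. In the additive case, [2] and [9] consider products and coproducts together, in connection with strict biproducts. Here a product and a coproduct are never required to be the same object. Lack [14] showed that $\mathbf{Bicat}$ is not triequivalent to the particular $\mathbf{Gray}$-category $\mathbf{Gray}$. Bourke and Henry [6] and Campbell [7] study homotopical models in which all objects are cofibrant or fibrant.

Our positive result uses normal forms in the tradition of Whitman's theorem, as developed for categories by Joyal [10] and by Cockett and Seely [8]. It also borrows the idea, used by Nikolaus [17] for fibrant objects, of turning the existence of a lift into an algebraic operation.

### 1.2. Main results

Write $\mathsf P$, $\mathsf I$, $\mathsf E$ for nonempty finite products, inserters and equifiers. Let $\Phi,\Psi\subseteq\{\mathsf P,\mathsf I,\mathsf E\}$. A *model* of a bicategory is a 2-category biequivalent to it. A *$(\Phi,\Psi)$-model* is a model with the limits named in $\Phi$ and the colimits dual to those named in $\Psi$. The pair $(\Phi,\Psi)$ is *coherent* if every bicategory with the corresponding bilimits and bicolimits has a $(\Phi,\Psi)$-model.

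1. Theorem 4.2.1 classifies the coherent pairs: **$(\Phi,\Psi)$ is coherent if and only if $\mathsf I\notin\Phi\cap\Psi$.** Section 3 constructs the models and Section 4 gives the obstruction.

2. Proposition 3.5.1 characterises the individual bicategories that have a $(\Phi,\Psi)$-model, in terms of locally faithful representations. It applies to stacks on a space.

3. Theorem 5.1.1 settles the question for every operad $\mathcal O$ in $\mathbf{Cat}$: **its algebras have a model with all six kinds of limit and colimit if and only if $\mathcal O(n)$ is empty for all $n\ge2$.** This excludes monoidal, braided monoidal and symmetric monoidal categories.

4. Theorem 5.2.1 is the three-dimensional result: **no $\mathbf{Gray}$-category triequivalent to $\mathbf{Bicat}$ has both powers and copowers by $\mathbf 2$.** This strengthens the theorem of [14], and shows that the coherence theorem of [16] has no two-sided form.

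**Remark 1.2.1.** The words *limit* and *colimit* always refer to the strict enriched notions. Every bicategory is taken to be small in some universe. We write $\mathbf 2$ and $\mathbf 3$ for the ordinals with two and three objects, and $\cdot$ for vertical composition of 2-cells.

## 2. Background

### 2.1. Limits and discrete isofibrations

We refer to [11] for products, inserters and equifiers. We write $X^{\mathbb N}$ for the inserter of the pair $(1_X,1_X)$. In $\mathbf{Cat}$, its objects are pairs consisting of an object of $X$ and an endomorphism of it.

**Definition 2.1.1.** A functor is a *discrete isofibration* if it lifts isomorphisms, and every isomorphism that it sends to an identity is an identity. Equivalently, isomorphisms lift uniquely once the domain is given.

A family $(p_j:P\to D_j)$ in a 2-category $\mathcal K$ is a *discrete source* if each functor $\mathcal K(Z,P)\to\prod_j\mathcal K(Z,D_j)$ is a discrete isofibration. *Discrete sinks* are defined dually.

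The projections of a product, inserter or equifier form a discrete source.

**Lemma 2.1.2.** *Let $\mathcal K$ be a 2-category.*

1. *A bilimit cone of type $\mathsf P$, $\mathsf I$ or $\mathsf E$ whose projections form a discrete source is a limit cone. The same holds for the empty product, and dually for colimits.*
2. *Let $\mathcal W$ be a class of invertible 2-cells that contains the identities, is closed under inverses, vertical composition and whiskering, and contains no non-identity automorphism. Then there is a quotient 2-functor $\mathcal K\to\mathcal K/\mathcal W$ which is a biequivalence and sends exactly the members of $\mathcal W$ to identities.*

*Proof.* For part (1), the comparison from $\mathcal K(Z,P)$ to the limit of hom-categories is an equivalence. It commutes with discrete isofibrations to $\prod_j\mathcal K(Z,D_j)$. Unique lifting of isomorphisms makes such an equivalence bijective on objects.

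For part (2), identify 1-cells joined by a member of $\mathcal W$, and identify 2-cells that differ by composition with members of $\mathcal W$. The quotient map is locally an equivalence because the joining 2-cells are unique. ∎

**Proposition 2.1.3** (Power [18]). *A bicategory $\mathcal B$ with $\Phi$-bilimits has a model with $\Phi$-limits, and dually.*

*Proof.* The Yoneda embedding preserves bilimits. Its codomain, the 2-category of pseudofunctors $\mathcal B^{\mathrm{op}}\to\mathbf{Cat}$, has products, inserters and equifiers. Close the image under $\Phi$-limits. ∎

### 2.2. Algebras for 2-monads

For a 2-monad $T$, let $T\text{-}\mathbf{Alg}$ be the 2-category of strict algebras, pseudomorphisms and algebra 2-cells.

**Proposition 2.2.1.** *Let $T$ be a finitary 2-monad on $\mathbf{Cat}$.*

1. *$T\text{-}\mathbf{Alg}$ has products, inserters and equifiers, computed in $\mathbf{Cat}$, with strict projections. It also has all bicolimits.*
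2. *Restriction to generators $T\text{-}\mathbf{Alg}(TX,Y)\to\mathbf{Cat}(X,Y)$ is an equivalence.*
3. *Let $\mathcal K$ be a model of $T\text{-}\mathbf{Alg}$ with coinserters and coequifiers. For each algebra $M$, the structure map $\varepsilon:TM\to M$ corresponds up to equivalence to a discrete sink $i:A\to D$ in $\mathcal K$.*

*Proof.* Parts (1) and (2) are proved in [5]. The assertion about limits holds for any 2-monad on a 2-category with those limits.

For part (3), a pseudomorphism $M\to Y$ is a functor together with an isomorphism between two functors $TM\to Y$, subject to two equations. By part (2), this exhibits $\varepsilon$ as a weak iso-coinserter followed by two weak coequifiers. This is the codescent presentation of [13]. Iso-coinserters are built from coinserters and coequifiers, so these colimits can be formed strictly in $\mathcal K$. Their composite coprojection is a discrete sink. ∎

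### 2.3. Gray-categories

Let $[C,D]$ be the 2-category of 2-functors, pseudonatural transformations and modifications. Powers and copowers in a $\mathbf{Gray}$-category are defined by natural isomorphisms
$$\mathfrak K(X,Y^C)\cong[C,\mathfrak K(X,Y)]\cong\mathfrak K(C\cdot X,Y).$$
A 2-category is *cofibrant* if its underlying category is free on a graph. We use two facts from [12], for cofibrant $C$.

- Every pseudofunctor from $C$ to a 2-category is equivalent to a 2-functor.
- If a 2-functor $k$ is a biequivalence, then so is $[C,k]$.

## 3. Simultaneous strictification

Subsection 3.1 states the positive theorem. Subsections 3.2 and 3.3 build a 2-category of terms, and Subsection 3.4 verifies its universal properties. Subsection 3.5 gives a separate criterion for individual bicategories.

### 3.1. The statement

**Theorem 3.1.1.** *Let $\mathcal B$ have $\Phi$-bilimits and $\Psi$-bicolimits, where $\mathsf I\notin\Psi$. Then $\mathcal B$ has a $(\Phi,\Psi)$-model. If $\mathcal B$ has a biterminal object, the model can be chosen to have a terminal object as well.*

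By Proposition 2.1.3 we may assume that $\mathcal B$ is a 2-category with $\Psi$-colimits. All families below are finite.

**Definition 3.1.2.** A family $(\pi_j:P\to D_j)$ in $\mathcal B$, possibly empty, is a *faithful source* if each $\mathcal B(A,P)\to\prod_j\mathcal B(A,D_j)$ is faithful.

A nonempty family $s=(e_i:A_i\to A)$ is a *rigid sink* if each $\mathcal B(A,Y)\to\prod_i\mathcal B(A_i,Y)$ is an isomorphism onto a replete full subcategory. The families in this subcategory are called *admissible* for $s$, and the inverse isomorphism is written $s_*$.

The projections of the bilimits in question are faithful sources. The coprojections of nonempty coproducts and of coequifiers are rigid sinks.

### 3.2. Types and terms

**Definition 3.2.1.** *Types* $Y$, each with an underlying object $|Y|$ of $\mathcal B$, are generated as follows.

- Each object of $\mathcal B$ is an *atomic type*, with itself as underlying object.
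- Types $X_j$ and a faithful source $(\pi_j:P\to|X_j|)$ form a *limit type* with underlying object $P$.
- Types $X_k$ and a rigid sink $(e_k:|X_k|\to Q)$ form a *colimit type* with underlying object $Q$.

Fix a faithful source $(\pi_j:P\to D_j)$. A *lift* of a family $(u_j:A\to D_j)$ is a 1-cell $h:A\to P$ with invertible 2-cells $\beta_j:u_j\Rightarrow\pi_jh$. An isomorphism of lifts is an invertible $\theta:h\Rightarrow h'$ with $\pi_j\theta\cdot\beta_j=\beta'_j$ for all $j$. It is unique if it exists. Choose one lift in each isomorphism class and call it *normal*.

**Definition 3.2.2.** For each type $Y$ and object $A$ we define a set $Y(A)$ of *terms*. Each term $y$ has a *value* $|y|:A\to|Y|$. All the sets are generated simultaneously by the following rules.

1. Let $Y$ be a limit type. Terms $y_j\in X_j(A)$ and a normal lift $(h,\beta)$ of $(|y_j|)$ form a term $\langle y_j;h,\beta\rangle$ of value $h$.
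2. Let $Y$ be atomic. Each 1-cell $h:A\to|Y|$ gives a term $[h]$ of value $h$.
3. Let $Y$ be atomic or a colimit type. There are two kinds of *inclusion* $\iota:X\to Y$.
   - If $Y$ is a colimit type, each index $k$ is an inclusion $X_k\to Y$, with $|\iota|=e_k$.
   - If $X$ is any type and $z\in Y(|X|)$ is primitive, then $(X,z)$ is an inclusion $X\to Y$, with $|\iota|=|z|$.

   An inclusion $\iota$ and a term $x\in X(A)$ form a term $\iota[x]$ of value $|\iota||x|$.
4. Let $Y$ be atomic or a colimit type, and let $s=(e_i:A_i\to A)$ be a rigid sink. Let $y=(y_i\in Y(A_i))$ have admissible values. Suppose that $y$ is not of the form $(\iota[x_i])$ for a single inclusion $\iota$ and a family $(x_i)$ with admissible values. Then $s[y]$ is a term of value $s_*|y|$.

The *primitive* terms are those formed by rules (2) and (4). Terms are finite trees. Both $z$ and $x$ count as subterms of $(X,z)[x]$.

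An *operation* $\omega$ is either a rigid sink or a term $p\in X(A)$. In the second case it has one input, of sort $|X|$. Every 1-cell $u:|X|\to Y$ is declared admissible for $p$, and we put $p_*u=u|p|$.

In both cases $\omega_*$ is a functor to $\mathcal B(A,Y)$, defined on a replete full subcategory of a product of hom-categories. It is 2-natural in $Y$.

### 3.3. Structures

**Definition 3.3.1.** A *structure* $S$ consists of an object $|S|$ of $\mathcal B$, sets $S(A)$, and values $|x|:A\to|S|$ for $x\in S(A)$. In addition, for each operation $\omega$ and each family $x=(x_i)$ with admissible values, it has an element $\omega(x)$ and an invertible 2-cell $\mu_x:|\omega(x)|\Rightarrow\omega_*|x|$. We call such a family $x$ admissible.

A *map* $f:S\to S'$ consists of a 1-cell $|f|:|S|\to|S'|$, functions $f:S(A)\to S'(A)$, and invertible 2-cells $\nu_x:|fx|\Rightarrow|f||x|$. Maps preserve admissibility. A map is a *morphism* if, for all $\omega$ and all admissible $x$,
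$$f\omega(x)=\omega(fx),\qquad |f|\mu_x\cdot\nu_{\omega(x)}=\omega_*(\nu_{x_i})\cdot\mu_{fx}.\tag{M}$$

Maps compose by the formula $\nu^{gf}_x=|g|\nu^f_x\cdot\nu^g_{fx}$. This composition is strictly associative and unital, and morphisms are closed under it.

Let $f$ and $f'$ be maps with the same functions. A *congruence* $f\Rightarrow f'$ is an invertible $\theta:|f|\Rightarrow|f'|$ such that $\nu'_x=\theta|x|\cdot\nu_x$ for all $x$. Any map $f$ can be *transported* along any invertible 2-cell out of $|f|$, giving a unique congruent map. By 2-naturality of $\omega_*$, a map congruent to a morphism is a morphism. Congruences are closed under inverses, vertical composition and whiskering.

We now make every type into a structure. The definition of $\omega(y)$ and $\mu_y$ is by recursion on the terms in the nonempty family $y$.

Suppose that $Y$ is a limit type and $y_i=\langle y_{ij};h_i,\beta_{ij}\rangle$. Each family $y_{\bullet j}$ is admissible, and
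$$\bigl(\omega_*(h_i),\ \omega_*(\beta_{\bullet j})\cdot\mu_{y_{\bullet j}}\bigr)$$
is a lift of the family $(|\omega(y_{\bullet j})|)_j$. Let $\omega(y)$ have components $\omega(y_{\bullet j})$ and the normal lift isomorphic to this one. Let $\mu_y$ be that isomorphism. This says exactly that the projections $\mathrm{pr}_j:Y\to X_j$, given by $\pi_j$, $y\mapsto y_j$ and $\nu=\beta_j$, are morphisms.

If $Y$ is not a limit type, there are three cases.

- **(a)** Suppose $y_i=\iota[x_i]$ for a single inclusion $\iota$ and an admissible family $x$. Put $\omega(y)=\iota[\omega(x)]$ and $\mu_y=|\iota|\mu_x$.
- **(b)** Suppose (a) does not apply and $\omega=s$ is a rigid sink. Put $s(y)=s[y]$ and $\mu_y=1$.
- **(c)** Suppose (a) does not apply and $\omega=p\in X(A)$. Then $y$ is a single primitive term. Put $p(y)=(X,y)[p]$ and $\mu_y=1$.

By (a), every inclusion is a morphism, with function $x\mapsto\iota[x]$ and $\nu=1$.

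### 3.4. The universal properties

**Lemma 3.4.1.** *Let $Y$ be a limit type and $S$ a structure. Let $h:|S|\to|Y|$ be a 1-cell, and let $f_j:S\to X_j$ be maps with $|f_j|=\pi_jh$.*

1. *There is a unique map $f:S\to Y$ with $|f|=h$ and $\mathrm{pr}_jf=f_j$ for all $j$.*
2. *If every $f_j$ is a morphism, then so is $f$.*

*Proof.* Write $\nu^j$ for the 2-cells of $f_j$. The conditions in part (1) say that $fx$ has components $f_jx$, and that $\nu_x$ is an isomorphism from its normal lift to the lift $(h|x|,\nu^j_x)$. This determines both $fx$ and $\nu_x$.

For part (2), the terms $f\omega(x)$ and $\omega(fx)$ both have components $\omega(f_jx)$. The two 2-cells in (M) are isomorphisms from the normal lifts of these terms to the one lift
$$\bigl(h\,\omega_*|x|,\ \omega_*(\nu^j_{x_i})\cdot\mu_{f_jx}\bigr).$$
For the left side this is (M) for $f_j$, and for the right side it is (M) for $\mathrm{pr}_j$. Hence the two normal lifts coincide, and so do the two isomorphisms. ∎

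For types $X,Y$ and a term $z\in Y(|X|)$, define a map $z^\sharp:X\to Y$ by
$$|z^\sharp|=|z|,\qquad z^\sharp(p)=p(z),\qquad\nu_p=\mu_z:|p(z)|\Rightarrow|z||p|.$$
Let $f:Y\to Y'$ be a map between types. Condition (M) for the input $z$ and all operations $p$ of type $X$ says precisely that
$$\nu_z\text{ is a congruence }(fz)^\sharp\Rightarrow fz^\sharp.\tag{N}$$

**Lemma 3.4.2.**

1. *Every $z^\sharp$ is a morphism.*
2. *For every type $Y$, every 1-cell $h:A\to|Y|$ is isomorphic to the value of a term.*

*Proof.* Part (1) is by induction on $z$.

- If $z$ is primitive, then $z^\sharp$ is the inclusion $(X,z)$, by (c).
- If $z=\iota[x]$, then $z^\sharp=\iota x^\sharp$, by (a).
- If $z=\langle z_j;h,\beta\rangle$, then $\mathrm{pr}_jz^\sharp$ is congruent to $z_j^\sharp$, by (N). Lemma 3.4.1 then applies.

Part (2) is by induction on $Y$. For an atomic type use $[h]$. For a limit type choose terms $y_j$ with $|y_j|\cong\pi_jh$, and pass to the normal lift.

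For a colimit type with sink $s$, choose terms $x_k\in X_k(|X_k|)$ with $|x_k|\cong1$. The family $(k[x_k])$ is admissible, and $u=s(k[x_k])$ has value isomorphic to $1_{|Y|}$. Let $p=[h]$, a term of the atomic type $|Y|$. Then $|p(u)|\cong h$. ∎

**Lemma 3.4.3.** *Let $Y$ be a colimit type and $Z$ a type. Let $h:|Y|\to|Z|$ be a 1-cell, and let $f_k:X_k\to Z$ be morphisms with $|f_k|=he_k$. There is a unique morphism $f:Y\to Z$ with $|f|=h$ whose composite with each inclusion $k$ is $f_k$.*

*Proof.* We define $f$ and $\nu$ by recursion on terms. On a term $k[x]$ they must agree with $f_k$. Any other term is $s[y]=s(y)$ or $(X,z)[p]=p(z)$, and has $\mu=1$. For these terms, (M) prescribes $f$ and $\nu$ from their values on the subterms $y_i$ or $z$. This proves uniqueness and defines a map satisfying (M) in cases (b) and (c).

In case (a), condition (M) for $f$ at $(\iota[x_i])$ is condition (M) for $f\iota$ at $(x_i)$. So it suffices to show that each $f\iota$ is a morphism. For $\iota=k$ it is $f_k$. For $\iota=(X,z)$ it is congruent to $(fz)^\sharp$, by case (c) and (N). That is a morphism by Lemma 3.4.2. ∎

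*Proof of Theorem 3.1.1.* Let $\mathcal K'$ be the 2-category of types and morphisms, whose 2-cells $f\Rightarrow g$ are all the 2-cells $|f|\Rightarrow|g|$ in $\mathcal B$. The 2-functor $|-|:\mathcal K'\to\mathcal B$ is surjective on objects and locally fully faithful. By Lemma 3.4.2, every 1-cell $|X|\to|Y|$ is isomorphic to some $|z^\sharp|$. So this 2-functor is a biequivalence.

Every type has a term whose value is isomorphic to the identity. Hence a congruence $f\Rightarrow f$ is an identity. Let $\mathcal K$ be the quotient of $\mathcal K'$ by the congruences, as in Lemma 2.1.2(2). It is a model of $\mathcal B$.

We claim that the projections of a limit type $Y$ form a discrete source in $\mathcal K$. Suppose given a morphism $g:Z\to Y$ and isomorphisms $f_j\cong\mathrm{pr}_jg$. Transport the $f_j$ along them, so that $|f_j|=\pi_j|g|$. Lemma 3.4.1 gives a morphism $f$ with $|f|=|g|$ and projections $f_j$. The identity 2-cell of $|g|$ is then the required lift.

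Next suppose that $\theta:g\Rightarrow g'$ is invertible and that every $\pi_j\theta$ is a congruence. The transport of $g$ along $\theta$ has the same 1-cell and the same projections as $g'$. It therefore equals $g'$, so $\theta$ is a congruence. This proves the claim. The same argument with Lemma 3.4.3 shows that the inclusions $k$ of a colimit type form a discrete sink.

Finally, take a diagram in $\mathcal K$ of a kind named in $\Phi$, or the empty diagram. Represent it in $\mathcal K'$ and take its bilimit in $\mathcal B$. The projections form a faithful source and so define a limit type. This type is a bilimit in $\mathcal K$, and it is a limit by Lemma 2.1.2(1). For a diagram of a kind named in $\Psi$, take its colimit in $\mathcal B$ and use the resulting colimit type. ∎

### 3.5. A criterion for individual bicategories

**Proposition 3.5.1.** *Let $\Phi$ and $\Psi$ be arbitrary, and let $\mathcal B$ have $\Phi$-bilimits and $\Psi$-bicolimits. The following are equivalent.*

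1. *$\mathcal B$ has a $(\Phi,\Psi)$-model.*
2. *There is a locally faithful pseudofunctor $F:\mathcal B\to\mathcal L$ preserving these bilimits and bicolimits, where $\mathcal L$ is a 2-category with $\Phi$-limits and $\Psi$-colimits.*

*Proof.* Only (2) ⇒ (1) needs proof. We may assume that $\mathcal B$ is a 2-category. Define a 2-category $\mathcal K'$ as follows.

- Objects are triples $(X,S,k)$, where $k:FX\to S$ is an equivalence.
- 1-cells are triples $(f,s,\nu)$, where $\nu:sk\cong k'Ff$.
- 2-cells are the 2-cells $f\Rightarrow f'$ of $\mathcal B$.

The projection $\mathcal K'\to\mathcal B$ is a biequivalence. Each 2-cell $f\Rightarrow f'$ determines a unique compatible 2-cell $s\Rightarrow s'$. This defines a locally faithful 2-functor $V:\mathcal K'\to\mathcal L$ that lifts invertible 2-cells.

Let $\mathcal K$ be the quotient by the invertible 2-cells that $V$ sends to identities. The induced 2-functor $V:\mathcal K\to\mathcal L$ is locally a discrete isofibration, and it preserves the bilimits and bicolimits in question.

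Take a bilimit cone in $\mathcal K$ of a kind named in $\Phi$. Replace the component $S$ of its vertex by the equivalent strict limit in $\mathcal L$. Then replace its projections by isomorphic 1-cells, so that the cone lies over the strict limit cone. These projections form a discrete source, because their images do and $V$ is locally a discrete isofibration. Apply Lemma 2.1.2(1). Colimits are treated dually. ∎

**Example 3.5.2.** For stacks of categories on a topological space, taking stalks gives a locally faithful pseudofunctor to a power of $\mathbf{Cat}$. It preserves finite bilimits and all bicolimits. So these stacks have a model with all six kinds of limit and colimit.

## 4. Inserters and coinserters

A coinserter represents an operation whose input includes a 2-cell. In a strict model every 1-cell must preserve that operation exactly. We show that inserters make this impossible in general, and then deduce the classification.

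### 4.1. The obstruction

Let $T$ be the free 2-monad on the finitary 2-functor $(-)^{\mathbb N}:\mathbf{Cat}\to\mathbf{Cat}$. An algebra is a category $X$ with a functor $\omega:X^{\mathbb N}\to X$. A pseudomorphism is a functor $q$ with a natural isomorphism $\bar q:\omega q^{\mathbb N}\cong q\omega$, subject to no axioms.

**Theorem 4.1.1.** *No model of $T\text{-}\mathbf{Alg}$ has both inserters and coinserters.*

*Proof.* Suppose that $\mathcal K$ has both, and let $F:\mathcal K\to T\text{-}\mathbf{Alg}$ be a biequivalence. Choose $G$ with $FG\simeq T1$ and put $UY=\mathcal K(G,Y)$. Then $UY\simeq FY$, pseudonaturally in $Y$.

Let $D$ be the coinserter of $(1_G,1_G)$, so that $\mathcal K(D,Y)\cong(UY)^{\mathbb N}$. By the bicategorical Yoneda lemma, the operation $\omega$ is isomorphic to precomposition with a 1-cell $G\to D$. This makes each $UY$ an algebra, 2-naturally in $Y$, and makes $UY\simeq FY$ a pseudonatural equivalence of algebras. Consequently:

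- every algebra is equivalent to some $UY$;
- every pseudomorphism $UX\to UY$ is isomorphic to a strict one.

Let $H$ be the group $\mathbb Z/2$, regarded as a one-object category, with $\omega$ constant. Choose $B$ with $UB\simeq H$, and an object $b\in UB$. Then $\operatorname{Aut}(b)=\mathbb Z/2$, and $\omega$ on $UB$ sends all automorphisms to identities. Put $E=B^{\mathbb N}$. For $\sigma,\tau\in\mathbb Z/2$ consider the four pairwise non-isomorphic objects
$$x_{\sigma\tau}=((b,\tau),\sigma)\in(UE)^{\mathbb N}.$$
By 2-naturality,
$$\omega(x_{\sigma\tau})=(\omega(b,\sigma),\omega(\tau))=(\omega(b,\sigma),\mathrm{id}).$$
This object is independent of $\tau$. Call it $y_\sigma$.

Let $q$ be a pseudomorphism out of $UE$ that sends all automorphisms to identities. Then $q^{\mathbb N}x_{\sigma\tau}$ is independent of $\sigma$. So the constraints of $q$ at these four objects have the form $\bar q_{\sigma\tau}:y'_\tau\to qy_\sigma$. Call $q$ *flat* if
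$$\bar q_{11}=\bar q_{10}\,\bar q_{00}^{-1}\,\bar q_{01}.$$
Strict morphisms are flat.

Replacing $q$ by an isomorphic pseudomorphism composes $\bar q_{\sigma\tau}$ with two isomorphisms, one depending only on $\sigma$ and one only on $\tau$. Composing $q$ with an equivalence of algebras applies a faithful functor to $\bar q_{\sigma\tau}$, and composes the result with an isomorphism depending only on $\tau$. Neither change affects flatness. Hence every such $q$ is flat.

Now let $q:UE\to H$ be the constant functor. Define $\bar q_x$ to be the non-identity element when $x\cong x_{11}$, and the identity otherwise. This is natural, because $(UE)^{\mathbb N}$ is a groupoid and both $\omega q^{\mathbb N}$ and $q\omega$ are constant. The resulting pseudomorphism is not flat, a contradiction. ∎

### 4.2. The classification

**Theorem 4.2.1.** *For $\Phi,\Psi\subseteq\{\mathsf P,\mathsf I,\mathsf E\}$, the pair $(\Phi,\Psi)$ is coherent if and only if $\mathsf I\notin\Phi\cap\Psi$.*

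*Proof.* If $\mathsf I\notin\Psi$, apply Theorem 3.1.1. If $\mathsf I\notin\Phi$, apply it to $\mathcal B^{\mathrm{op}}$. If $\mathsf I\in\Phi\cap\Psi$, the 2-category of Theorem 4.1.1 is a counterexample. It has all the required bilimits and bicolimits by Proposition 2.2.1. ∎

## 5. Examples

The 2-monad of Section 4 was designed for the purpose. We now show that two-sided coherence fails for the standard structures of the subject.

### 5.1. Algebras for operads

Let $\mathcal O$ be a symmetric operad in $\mathbf{Cat}$. Let $TX=\sum_n\mathcal O(n)\times_{\Sigma_n}X^n$ be its 2-monad.

**Theorem 5.1.1.** *The following are equivalent.*

1. *$T\text{-}\mathbf{Alg}$ has a model with nonempty finite products, inserters, equifiers and their duals.*
2. *$T\text{-}\mathbf{Alg}$ has a model with inserters, binary coproducts, coinserters and coequifiers.*
3. *$\mathcal O(n)$ is empty for every $n\ge2$.*

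The implication (1) ⇒ (2) is trivial.

*Proof of (2) ⇒ (3).* Suppose that $\omega\in\mathcal O(n)$ with $n\geq2$. Abbreviate $\omega(x,y,\dots,y)$ to $\omega(x,y)$.

**Step 1: test algebras.** A commutative monoid in $\mathbf{Cat}$ is a $T$-algebra, by restriction along the map from $\mathcal O$ to the terminal operad. Symmetric strong monoidal functors between such monoids are pseudomorphisms.

Let $N$ be a commutative monoid and $\Lambda$ an abelian group. Let $Z\subseteq N$ be such that $u\in Z$ and $u+v+w\in Z$ imply $u+v\in Z$. Define a groupoid $\Gamma(N,Z,\Lambda)$ with object set $N$ and with only automorphisms as morphisms. The automorphism group is $\Lambda$ at elements of $Z$, and is trivial elsewhere. Morphisms are added in $\Lambda$, and the sum is read as $0$ at objects outside $Z$. This is a commutative monoid in $\mathbf{Cat}$. Put
$$B_1=\Gamma\bigl(\mathbb N^2,\{(1,k):k\le n-2\},\mathbb Z/2\bigr),\qquad B=\Gamma(\mathbb N,\{1,\dots,n\},\mathbb Z).$$

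Let $M$ be the discrete monoid of isomorphism classes of $B_1^{\mathbb N}$. Its elements are triples $(l,k,\epsilon)$, where $\epsilon\in\mathbb Z/2$ can be nonzero only if $l=1$ and $k\le n-2$. Put
$$a=(1,0,0),\qquad a'=(1,0,1),\qquad b=(0,1,0),\qquad z=(1,n-1,0).$$
Then $\omega(a,b)=\omega(a',b)=z$.

**Step 2: test morphisms.** Let $f:M\to B$ be the strict morphism $(l,k,\epsilon)\mapsto l+k$. Let $f'$ be the same functor with the monoidal constraint
$$c(u,v)=\begin{cases}1&\text{if }u+v=z\text{ and one of }u,v\text{ has }\epsilon=1,\\0&\text{otherwise.}\end{cases}$$

This constraint is symmetric and normalised. For associativity we may assume that $u,v,w$ are nonzero. If $u+v+w=z$, then $c(u,v)=c(v,w)=0$, while $c(u+v,w)$ and $c(u,v+w)$ both record whether one of $u,v,w$ has $\epsilon=1$. If $u+v+w\neq z$, then either all four terms vanish or the equation lies in a trivial group.

Let $p:E=B^{\mathbb N}\to B$ be the projection. The objects of $E$ are pairs $(m,\lambda)$ with $\lambda\in\operatorname{Aut}(m)$. Define
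$$\phi_0=0,\qquad\phi_1(l,k,\epsilon)=k,\qquad\phi_2(l,k,\epsilon)=l,$$
with the values read as $0$ when $l+k>n$. Each $\phi_j$ is a monoidal automorphism of both $f$ and $f'$. It therefore gives pseudomorphisms $x_j,x'_j:M\to E$ over $f$ and $f'$.

Let $q:E\to Q$ be the quotient that makes the automorphism group of $(n,\lambda)$ trivial for every $\lambda\ne0$. This is a map of commutative monoids, since adding a nonzero object to $(n,\lambda)$ gives an object with trivial automorphism group. We have
$$x_0z=(n,0),\qquad x_1z=(n,n-1),\qquad x_2z=(n,1).$$
Hence $qx_1=qx_1'$ and $qx_2=qx_2'$, while $q$ is faithful on the automorphisms of $x_0z$.

Let $\varepsilon:TM\to M$ be the structure map. Let $\alpha,\alpha',\beta\in TM$ be the generators corresponding to $a,a',b$. By Proposition 2.2.1(2), there are unique algebra 2-cells $\gamma:f\varepsilon\cong f'\varepsilon$ and $\gamma_j:x_j\varepsilon\cong x'_j\varepsilon$ that are identities on generators. These data have the following properties.

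- **(i)** $px_j=f$, $px'_j=f'$ and $p\gamma_j=\gamma$.
- **(ii)** $x_0\varepsilon$ agrees with $x_1\varepsilon$ at $\alpha$ and $\alpha'$, and with $x_2\varepsilon$ at $\beta$.
- **(iii)** For $j=1,2$, the 2-cell $q\gamma_j$ extends along $\varepsilon$ to an isomorphism $qx_j\cong qx_j'$.
- **(iv)** The components of $q\gamma_0$ at $\omega(\alpha,\beta)$ and $\omega(\alpha',\beta)$ do not commute with the images, under $qx_0$ and $qx_0'$, of the unique isomorphism $\theta:\varepsilon\omega(\alpha,\beta)\to\varepsilon\omega(\alpha',\beta)$.

For (iv), the two components are $0$ and $\pm1$, and $\theta$ is the identity of $z$.

**Step 3: passage to the model.** Let $\mathcal K$ be a model as in (2). Let $G$ correspond to $T1$, and put $UY=\mathcal K(G,Y)$. The $n$-fold coproduct of $G$ represents $(UY)^n$. As in Theorem 4.1.1, the operation $\omega$ is therefore represented by a 2-natural functor $\omega:(UY)^n\to UY$.

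Carry the data of Steps 1 and 2 across the biequivalence, keeping their names. Objects of algebras are treated as 1-cells out of $T1$. We take $B_1^{\mathbb N}$ and $p:E\to B$ to be strict inserters in $\mathcal K$. We take $\varepsilon$ to be a discrete sink $i:A\to D$, by Proposition 2.2.1(3). Properties (iii) and (iv) are preserved. The equalities of 1-cells in (i) and (ii) become specified, compatible isomorphisms.

We can turn these isomorphisms back into identities. Since $i$ is a discrete sink, we may replace $f'$ so that $\gamma$ is an identity. Since $p$ is a discrete source, we may replace the $x_j$ and $x_j'$ so that $px_j=f$ and $px_j'=f'$. The $\gamma_j$ and the isomorphisms of (ii) now lie over identities, so they are identities. The isomorphisms of (iii) then restrict along $i$ to identities, so they are identities too. In particular, in $\mathcal K$ we have
$$x_ji=x_j'i\quad(j=0,1,2),\qquad qx_j=qx_j'\quad(j=1,2).$$

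**Step 4: the contradiction.** The category $U(B_1^{\mathbb N})=(UB_1)^{\mathbb N}$ contains two objects representing $a$ and $a'$ with the same underlying object of $UB_1$. Choose also an object representing $b$. Apply $\omega$ to each of the first two, paired with the third. The results have the same underlying object, and that object has no non-identity endomorphism. So the results are equal.

Now apply the 1-cell $B_1^{\mathbb N}\to D$ corresponding to the quotient map onto $M$. We obtain objects $t,t',u\in UD$ representing $a,a',b$, with
$$\omega(t,u)=\omega(t',u).$$
The category $UD$ is equivalent to a discrete one. So there are unique isomorphisms $\rho_\alpha:i\alpha\to t$, $\rho_{\alpha'}:i\alpha'\to t'$ and $\rho_\beta:i\beta\to u$, and
$$\theta=\omega(\rho_{\alpha'},\rho_\beta)^{-1}\,\omega(\rho_\alpha,\rho_\beta).$$

Let $\xi$ be one of $\alpha,\alpha',\beta$. By (ii), choose $j\in\{1,2\}$ with $x_0i\xi=x_ji\xi$. Then $x_0\rho_\xi$ and $x_j\rho_\xi$ are lifts of $f\rho_\xi$ with the same domain, so they are equal. In the same way $x'_0\rho_\xi=x'_j\rho_\xi$. Therefore
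$$qx_0\rho_\xi=qx_j\rho_\xi=qx'_j\rho_\xi=qx'_0\rho_\xi.$$
Since $\omega$ is 2-natural, it follows that $qx_0\theta=qx_0'\theta$. As $q\gamma_0$ is an identity, this contradicts (iv). ∎

*Proof of (3) ⇒ (1).* Put $C=\mathcal O(0)$ and $N=\mathcal O(1)$. Let $\mathcal M$ be the 2-category of strict $N$-actions and pseudo-equivariant functors. Its objects are the algebras for the 2-monad $N\times-$, and also the coalgebras for the right adjoint 2-comonad. By [5] and its dual, $\mathcal M$ has products, inserters, equifiers and their duals. They are computed in $\mathbf{Cat}$ and have strict projections and coprojections.

A $T$-algebra is an object $X$ of $\mathcal M$ with a strict map $c_X:C\to X$. A pseudomorphism is a 1-cell $f$ of $\mathcal M$ with an invertible 2-cell $c_Y\cong fc_X$. Let $\mathcal K$ consist of the algebras for which $c_X$ is injective on objects, the pseudomorphisms for which this 2-cell is an identity, and all algebra 2-cells between them.

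Any algebra $X$ is equivalent to one in $\mathcal K$. Take the object set $\operatorname{ob}C\sqcup\operatorname{ob}X$, with hom-sets induced from $X$. Any pseudomorphism between objects of $\mathcal K$ is isomorphic to one in $\mathcal K$, by changing its values on the image of $c_X$. So $\mathcal K$ is a model.

Nonempty products, inserters and equifiers in $\mathcal M$ inherit maps from $C$ that are strict and injective on objects. They are the corresponding limits in $\mathcal K$.

Coequifiers are formed as in $\mathcal M$. For a coinserter, form it in $\mathcal M$ and then coequify the restriction of the inserted 2-cell to $C$ with the identity. Both constructions are bijective on objects, so they remain in $\mathcal K$.

The coproduct of $X$ and $Y$ is the pushout $X+_CY$ in $\mathbf{Cat}$. Its map from $C$ is injective on objects. Since $N\times-$ preserves the pushout, a pseudo-equivariant functor out of it is exactly a pair of such functors agreeing on $C$. The same holds for 2-cells. ∎

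**Corollary 5.1.2.** *Let $\mathcal B$ be the 2-category of monoidal, braided monoidal or symmetric monoidal categories, with the corresponding strong monoidal functors.*

1. *No model of $\mathcal B$ has both finite flexible limits and finite flexible colimits. In particular, no model is complete and cocomplete.*
2. *Some model of $\mathcal B$ has finite products, inserters, equifiers, binary coproducts and coequifiers. Another has the dual list.*

*Proof.* Each of these structures is described by an operad with a binary operation. Part (1) follows from Theorem 5.1.1, and part (2) from Theorem 3.1.1 and its dual. ∎

### 5.2. The tricategory of bicategories

Let $\square=\mathbf 2\otimes\mathbf 2$ be the Gray tensor product. It has vertices $00,01,10,11$, four edges $\ell:\mathbf 2\to\square$, and an invertible 2-cell $\theta$ between the two paths from $00$ to $11$. It is cofibrant. A *square* in a 2-category is a 2-functor from $\square$. Powers and copowers by $\mathbf 2$ give powers and copowers by $\square$.

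**Theorem 5.2.1.** *Let $\mathfrak B$ be $\mathbf{Bicat}$, or any full sub-tricategory of it containing the finite 2-categories. No $\mathbf{Gray}$-category triequivalent to $\mathfrak B$ has both powers and copowers by $\mathbf 2$.*

*Proof.* Suppose that $\mathfrak K$ is such a $\mathbf{Gray}$-category. Let $G$ correspond to the terminal bicategory, and put $U=\mathfrak K(G,-)$. As in [14], $UY$ is biequivalent to the bicategory corresponding to $Y$, naturally up to equivalence. Hence:

- every finite 2-category is biequivalent to some $UY$;
- every pseudofunctor $UX\to UY$ is equivalent to $Uf$ for some 1-cell $f$.

We write $f$ for the 2-functor $Uf$. Put $D=\square\cdot G$, with universal square $\eta:\square\to UD$. Every square $x$ in $UY$ equals $\bar x\eta$ for a unique 1-cell $\bar x:D\to Y$.

**Step 1: a strictly commuting square.** Choose $X$ and a 2-functor $k:\mathbf 3\to UX$ that is a biequivalence. Then
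$$[\mathbf 2,k]:[\mathbf 2,\mathbf 3]\to U(X^{\mathbf 2})$$
is also a 2-functor and a biequivalence.

Its domain is the poset of pairs $i\le j$ in $\{0,1,2\}$. This poset retracts onto the commutative square $\{0,1\}\times\{1,2\}$ by $(i,j)\mapsto(\min(i,1),\max(j,1))$. That commutative square is biequivalent to $\square$. Composing these maps with $\eta$ gives a pseudofunctor $U(X^{\mathbf 2})\to UD$, which is equivalent to a 1-cell of $\mathfrak K$.

Apply this 1-cell to the commutative square in $U(X^{\mathbf 2})$. We obtain a square $t$ in $UD$ for which $t\theta$ is an identity, together with an equivalence $\rho:\eta\to t$ in $[\square,UD]$.

For any square $x$ in $UY$, put
$$\rho_x=\bar x\rho:x\to\bar xt.$$
This is an equivalence from $x$ to a strictly commuting square. It satisfies $f\rho_x=\rho_{fx}$ for every 1-cell $f$ of $\mathfrak K$.

**Step 2: two properties of $\rho$.**

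**(A)** *If $\rho_x\ell=\rho_{x'}\ell$ for all four edges $\ell$, then $x=x'$.*

The hypothesis implies that $x$ and $x'$ agree on edges. Since $\bar xt\theta$ is an identity, naturality of $\rho_x$ at $\theta$ expresses the whiskering of $x\theta$ by $(\rho_x)_{11}$ in terms of the restrictions $\rho_x\ell$. Whiskering by an equivalence is faithful. So $x\theta=x'\theta$, which proves (A).

Now let $E=B^\square$ for some object $B$, so that $UE=[\square,UB]$. Let $p:UE\to[\partial\square,UB]$ be restriction to the underlying category $\partial\square$ of $\square$. For a square $x$ in $UE$, the square $px$ forgets the 2-cell inside each vertex of $x$.

**(B)** *Let $x$ and $y$ be squares in $UE$ with $px=py$. If $x\ell=y\ell$ for an edge $\ell$, then $\rho_x\ell=\rho_y\ell$.*

Naturality of $\rho$ for the four 1-cells $B^\square\to B^{\mathbf 2}$ gives $p\rho_x=p\rho_y$. Let $v$ be a vertex of $\ell$. Then $(\rho_x)_v$ and $(\rho_y)_v$ are equivalences in $[\square,UB]$ with the same domain and the same image under $p$. Naturality at $\theta$ determines their codomains, as in (A), so the codomains are equal. Finally, $p$ is injective on parallel 1-cells and on parallel 2-cells. This proves (B).

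**Step 3: a finite test configuration.** Let $B_0$ be the 2-category whose underlying category is the chain $0<1<2<3<4$, with just two non-identity 2-cells. These are an involution of the arrow $0\to2$ and an involution of the arrow $2\to4$. Whiskering either by a non-identity arrow gives an identity. This 2-category is finite and cofibrant.

For $\epsilon\in\mathbb Z/2$, define objects of $[\square,B_0]$ by the following table.

| Object | Images of $00,01,10,11$ | Image of $\theta$ |
|---|---|---|
| $a_\epsilon$ | $0,1,1,2$ | $\epsilon\in\operatorname{Aut}(0\to2)$ |
| $b$ | $1,2,2,3$ | identity |
| $c_\epsilon$ | $2,3,3,4$ | $\epsilon\in\operatorname{Aut}(2\to4)$ |

There are 1-cells $g_\epsilon:a_\epsilon\to b$ and $h_\epsilon:b\to c_\epsilon$ whose pseudonaturality 2-cells are all identities. Naturality at $\theta$ holds because the arrows $0\to3$ and $1\to4$ have only identity 2-cells.

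There is no 1-cell $a_0\to a_1$. Its components and pseudonaturality 2-cells would have to be identities, and this violates naturality at $\theta$. Likewise there is no 1-cell $c_1\to c_0$.

The composite $h_\delta g_\epsilon:a_\epsilon\to c_\delta$ has component $0\to2$ at the vertex $00$. It has a non-identity automorphism $\sigma_{\epsilon\delta}$, given by the involution at $00$ and by identities elsewhere. The modification axioms hold because $0\to3$ has only its identity 2-cell.

Define squares $x_{\epsilon\delta}$ and $x'_{\epsilon\delta}$ in $[\square,B_0]$ as follows. In each of them, both paths are
$$a_\epsilon\xrightarrow{\ g_\epsilon\ }b\xrightarrow{\ h_\delta\ }c_\delta.$$
The 2-cell of $x_{\epsilon\delta}$ is the identity, and the 2-cell of $x'_{\epsilon\delta}$ is $\sigma_{\epsilon\delta}$. After restricting their vertices to $\partial\square$, neither $x_{\epsilon\delta}$ nor $x'_{\epsilon\delta}$ depends on $\epsilon$ or $\delta$.

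Call a pair $(v,w)$ of objects of $[\square,B_0]$ *protected* if there exist 1-cells $a_0\to v$ and $w\to c_0$. In each hom-category belonging to an unprotected pair, identify all parallel 2-cells. Whiskering takes unprotected pairs to unprotected pairs, so this defines a finite quotient 2-category $Q_0$. In $Q_0$ the 2-cells $\sigma_{01}$ and $\sigma_{10}$ become identities, while $\sigma_{00}$ does not.

**Step 4: the contradiction.** Choose $B$ and a 2-functor $B_0\to UB$ that is a biequivalence, and put $E=B^\square$. The induced 2-functor $[\square,B_0]\to UE$ is a biequivalence. We use it to regard the $x_{\epsilon\delta}$ and $x'_{\epsilon\delta}$ as squares in $UE$.

Choose $Q$ with $UQ$ biequivalent to $Q_0$. The quotient map then corresponds, up to equivalence, to a 1-cell $q:E\to Q$. Equivalent pseudofunctors identify the same pairs of parallel 2-cells. Hence
$$qx_{01}=qx'_{01},\qquad qx_{10}=qx'_{10},\qquad qx_{00}\ne qx'_{00}.$$

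Let $\ell$ be an edge out of $00$. Then $x_{00}\ell=x_{01}\ell$ and $x'_{00}\ell=x'_{01}\ell$. By (B) and naturality of $\rho$,
$$\rho_{qx_{00}}\ell=q\rho_{x_{01}}\ell=\rho_{qx_{01}}\ell=\rho_{qx'_{01}}\ell=q\rho_{x'_{01}}\ell=\rho_{qx'_{00}}\ell.$$
For an edge into $11$, the same calculation applies with $x_{10}$ and $x'_{10}$ in place of $x_{01}$ and $x'_{01}$. Now (A) gives $qx_{00}=qx_{00}'$, a contradiction. ∎

**Corollary 5.2.2.**

1. *There is a tricategory with all small trilimits and tricolimits that is not triequivalent to any $\mathbf{Gray}$-category with both finite flexible limits and finite flexible colimits.*
2. *Let $\mathcal M$ be a $\mathbf{Gray}$-model category whose fibrant-cofibrant objects form a tricategory triequivalent to $\mathbf{Bicat}$. Then some object of $\mathcal M$ fails to be fibrant or fails to be cofibrant. The same holds for $\mathbf{Cat}$-model categories presenting any of the 2-categories in Corollary 5.1.2.*

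*Proof.* For part (1) take $\mathbf{Bicat}$, whose trilimits and tricolimits are treated in [3] and [16]. The weight $\mathbf 2$ is finite and flexible.

For part (2), the enriched model category has the limits and colimits named in Theorem 5.2.1 or Theorem 5.1.1. If all of its objects were fibrant and cofibrant, it would contradict that theorem. ∎

**Remark 5.2.3.** Since $\mathbf{Gray}$ has powers and copowers, Theorem 5.2.1 recovers the main result of [14]. The proof of [16, Proposition 5.1.1] states that the $\mathbf{Gray}$-category of cofibrant 2-categories has all flexibly weighted limits and colimits. Theorem 5.2.1 shows that this cannot hold in the strict sense, either for that model of $\mathbf{Bicat}$ or for any other. The existence of trilimits in $\mathbf{Bicat}$ is not affected.

## 6. Conclusions and future directions

For nonempty finite products, inserters and equifiers, the two-sided coherence problem in dimension two now has a complete answer. The only selections that fail are those containing both inserters and coinserters. For the algebras of an operad, one operation of arity at least two already rules out a model with all six constructions. In dimension three, $\mathbf{Bicat}$ itself has no two-sided $\mathbf{Gray}$-model. The need to choose between strict limits and strict colimits is therefore a property of these bicategories and tricategories, and no change of presentation removes it.

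Several questions remain open here. Theorem 3.1.1 allows the empty product but not the empty coproduct, because its construction needs every operation to have an input. We have not classified the coherent pairs in dimension three. The proof of Theorem 5.1.1 does not apply to theories with inverses, such as that of Picard groupoids.

Finally, Theorem 5.2.1 depends on the base of enrichment. By [7], bicategories and normal pseudofunctors are the fibrant objects of a cartesian closed model category in which every object is cofibrant. They therefore have powers and copowers over themselves. It would be useful to know which bases support a two-sided coherence theorem for all tricategories.
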